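# A short proof that Novikov–Shubin numbers of open manifolds are quasi-isometry invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guido and Isola defined Novikov–Shubin numbers for open manifolds of bounded geometry with a regular exhaustion, and proved that they are invariant under quasi-isometries. Their proof uses a semicontinuous trace on a C\*-algebra and noncommutative Riemann integration. We deduce the theorem from one inequality between ordinary Hilbert–Schmidt norms, proved with the Leibniz rule, the spectral theorem and the Sobolev embedding. The proof applies to every bi-Lipschitz diffeomorphism. We also show that their equality between the 0-th Novikov–Shubin number and the asymptotic dimension is false as stated, and we correct it.

## 1. Introduction

### The theorem

Let $(M,g)$ be a connected, complete, noncompact Riemannian $m$-manifold of *bounded geometry*: the injectivity radius is positive, and the curvature tensor and all its covariant derivatives are bounded. For $K\subset M$ and $r>0$, put
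$$K(r)=\{x:\operatorname{dist}(x,K)\le r\},\qquad K(-r)=\overline{\{x:\operatorname{dist}(x,M\setminus K)>r\}}.$$
Let $\mathcal K=(K_n)$ be an increasing sequence of compact sets with union $M$, and write $v_n=\operatorname{vol}K_n>0$. It is a *regular exhaustion* if
$$\operatorname{vol}\big(K_n(r)\setminus K_n(-r)\big)=o(v_n)\qquad\text{for every }r>0 .$$
Fix a state $\operatorname{Lim}$ on $\ell^\infty(\mathbb N)$ that vanishes on null sequences.

Let $E_p(I)=1_I(\Delta_p)$ be the spectral projections of the Hodge Laplacian on $p$-forms, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. The measures
$$\mu_n(I)=v_n^{-1}\|1_{K_n}E_p(I)\|_2^2=v_n^{-1}\operatorname{Tr}\big(1_{K_n}E_p(I)1_{K_n}\big)$$
are uniformly bounded on bounded sets, by (3) below. So there is a Radon measure $\mu$ on $[0,\infty)$ with
$$\int f\,d\mu=\operatorname{Lim}\int f\,d\mu_n,\qquad f\in C_c[0,\infty). \tag{1}$$
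Put
$$N_p^0(t)=\mu\big((0,t)\big),\qquad \vartheta_p^0(t)=\int_{(0,\infty)}e^{-t\lambda}\,d\mu(\lambda).$$
With the convention $\log0=-\infty$, the *Novikov–Shubin numbers* of $(M,\mathcal K)$ are
$$\alpha_p=2\limsup_{t\to0}\frac{\log N^0_p(t)}{\log t},\qquad \alpha_p'=2\limsup_{t\to\infty}\frac{\log \vartheta^0_p(t)}{\log (1/t)},$$
and the numbers $\underline\alpha_p,\underline\alpha{}'_p$ obtained by replacing $\limsup$ with $\liminf$. These are the numbers of [GI1, Definition 2.3], as we check in Section 5.

**Theorem 1.** *Let $M,\widetilde M$ have bounded geometry, and let $\mathcal K$ be a regular exhaustion of $M$. Let $\Phi:M\to\widetilde M$ be a diffeomorphism with $L^{-1}|v|\le|\Phi_*v|\le L|v|$ for all $v\in TM$. Then $\Phi(\mathcal K)$ is a regular exhaustion of $\widetilde M$. With $\Lambda=8L^{3m}$, for all $p$ and all $t>0$,*
$$\Lambda^{-1}\widetilde N^0_p(t/\Lambda)\le N_p^0(t)\le\Lambda\,\widetilde N_p^0(\Lambda t).$$
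*Each of $\alpha_p,\underline\alpha_p,\alpha'_p,\underline\alpha{}'_p$ takes the same value on $(M,\mathcal K)$ and on $(\widetilde M,\Phi(\mathcal K))$.*

### Previous results

On closed manifolds, Dodziuk [D] compared the eigenvalues of equivalent metrics by min–max. For coverings of closed manifolds, homotopy invariance of the Novikov–Shubin numbers is due to Gromov and Shubin [GS], and Block, Mathai and Weinberger [BMW] gave a short proof. Those arguments use the von Neumann algebra of the deck group, which a general open manifold lacks. Roe introduced the average (1) in [R1] and treated the $L^2$-Betti numbers in [R2].

The invariance statement in Theorem 1 is the main theorem of Guido and Isola [GI1, Theorem 2.8], published in [GI2, Theorem 5.5]. They assume in addition that $\nabla-\Phi^*\widetilde\nabla$ is bounded together with all its covariant derivatives. Theirs is the only proof I know in this generality. It permutes products of spectral projections of the two metrics cyclically under a trace, and it rests on four ingredients:

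1. the C\*-algebra of almost local operators and Gaussian bounds for the heat kernel on forms;
2. the regularization of Roe's functional to a semicontinuous semifinite trace on that algebra (see also [GI3]);
3. the noncommutative Riemann integration of [GI2], which extends the trace to an algebra containing spectral projections;
4. norm estimates from [R2] for products of such projections.

### What is new

Our proof uses none of these four ingredients, and never needs the average (1) to be a trace. We multiply a spectral projection $P$ by a cutoff function $\chi$ and use the Hilbert–Schmidt operator $\chi P$ as a test vector. This compares the two metrics *before any limit is taken*, with an explicit error term (Proposition 2). The exhaustion enters only at the end, to make $\|d\chi\|_{L^2}$ negligible. The change of metric is never differentiated, so the hypothesis on the connections is unnecessary. The whole proof is in Sections 2–4.

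Three ideas are borrowed. Dodziuk [D] exploits the fact that $d$ does not depend on the metric. Guido and Isola split the spectrum into three ranges and let the lowest shrink to zero. Identity (5) below is the IMS localization formula [CFKS, §3.1].

The paper [GI1] has a second headline statement: under Grigor'yan's isoperimetric inequality, $\alpha_0$ equals the asymptotic dimension $d_\infty(M)$. This is [GI1, Theorem 3.35], repeated as [GI4, Theorem 3.10]. It is false as stated. Section 6 gives a surface satisfying its hypotheses with $\alpha_0=2$ and $d_\infty=3/2$, together with the correct formula. I know of no earlier record of this error.

## 2. Two standard facts

**Hodge decomposition** [Ga, Ch]. On a complete manifold, the $L^2$-closures of $d$ and $\delta$, taken from smooth compactly supported forms, are adjoints of each other. Moreover $\Delta=\delta d+d\delta$ as self-adjoint operators, and
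$$L^2=\ker\Delta\oplus\overline{\operatorname{ran}\delta}\oplus\overline{\operatorname{ran}d}.$$
Hence, for every Borel set $I\subset(0,\infty)$,
$$1_I(\Delta)=1_I(d^*d)+1_I(\delta^*\delta), \tag{2}$$
a sum of two mutually orthogonal projections.

**Sobolev embedding** [R1, §2], [Sh, Appendix 1]. Under bounded geometry there are constants $C_0,\ell$ such that every $u\in\operatorname{dom}\Delta^\ell$ is continuous and satisfies $\sup|u|\le C_0\|(1+\Delta)^\ell u\|_{L^2}$.

Let $P\le 1_{[0,b]}(\Delta)$ be an orthogonal projection, and let $(u_i)$ be an orthonormal basis of its range. Evaluation at a point $x$ is an operator on $\operatorname{ran}P$ of rank at most $2^m$ and norm at most $C_0(1+b)^\ell$. Therefore $\sum_i|u_i(x)|^2\le c(b)^2$, where $c(b)=2^{m/2}C_0(1+b)^\ell$.

Integrating over $M$, we get
$$\|PF^*\|_2=\|FP\|_2\le c(b)\,\big\||F|\big\|_{L^2} \tag{3}$$
for every bounded measurable bundle map $F$, where $|F|$ is its pointwise operator norm. This is the only use of bounded geometry in the proof.

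## 3. The local inequality

**Proposition 2.** *Let $g,\tilde g$ be metrics of bounded geometry on $M$ with $L^{-2}g\le\tilde g\le L^2g$. Let $a,\eta\in(0,b)$, and put $s=4L^{2m}b$ and $C=5L^mc(b)/\sqrt a$. For every real, compactly supported Lipschitz function $\chi$,*
$$\big\|\chi E_p([a,b])\big\|_2\le 2L^m\big\|\chi\widetilde E_p([\eta,s])\big\|_2+C\big(\sqrt\eta\,\|\chi\|_{L^2}+\|d\chi\|_{L^2}\big). \tag{4}$$
*The norm of $\chi\widetilde E_p$ refers to $\tilde g$, and all other norms refer to $g$.*

**Proof.** Write $\langle u,v\rangle_{L^2(\tilde g)}=\langle Gu,Gv\rangle_{L^2(g)}$, where $G$ is a positive, degree-preserving bundle map. If $\tilde g=\sum l_i^2(e^i)^2$ in a $g$-orthonormal coframe, then $G^2$ has the eigenvalues $l_1^{\pm1}\cdots l_m^{\pm1}$. Thus $\|G^{\pm1}\|\le\kappa:=L^{m/2}$.

We identify $L^2(\tilde g)$ with $L^2(g)$ by the unitary $G$, which commutes with $\chi$. The differential of $(M,\tilde g)$ becomes $GdG^{-1}$, and its adjoint becomes $G^{-1}\delta G$. Let $(T,W)$ be either $(d,G)$ or $(\delta,G^{-1})$, with $T$ restricted to $p$-forms. In both cases the counterpart of $T$ for $\tilde g$ is
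$$S=WTW^{-1}.$$

Put $P=1_{[a,b]}(T^*T)$ and $X=\chi P$. By (2) and (3), $X$ is Hilbert–Schmidt. Let $Q_0,Q_1,Q_2$ be the spectral projections of $S^*S$ for $[0,\eta)$, $[\eta,s]$ and $(s,\infty)$.

By the Leibniz rule, $\chi$ preserves $\operatorname{dom}T$ and $T\chi=\chi T+\sigma$ there, where $\sigma$ is a bundle map with $|\sigma|\le|d\chi|$. Put $\varepsilon=c(b)\|d\chi\|_{L^2}$.

*Step 1: the energy of $X$.* Let $u\in\operatorname{ran}P$. Expanding $\langle T^*Tu,\chi^2u\rangle=\langle Tu,\chi^2Tu+2\chi\sigma u\rangle$ gives
$$\|T\chi u\|^2=\operatorname{Re}\langle\chi T^*Tu,\chi u\rangle+\|\sigma u\|^2. \tag{5}$$
Sum over an orthonormal basis of $\operatorname{ran}P$. Since $\chi T^*TP=X\,(T^*TP)$ and $\|T^*TP\|\le b$, Cauchy–Schwarz and (3) give $\|TX\|_2^2\le b\|X\|_2^2+\varepsilon^2$. Hence
$$\|TX\|_2\le\sqrt b\,\|X\|_2+\varepsilon. \tag{6}$$

*Step 2: splitting the spectrum.* As $W$ is self-adjoint, the Hilbert–Schmidt inner product satisfies
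$$\|X\|_2^2=\langle W^{-1}X,WX\rangle=\sum_{j=0}^2\langle Q_jW^{-1}X,\;Q_jWX\rangle. \tag{7}$$
Each of the six factors on the right has norm at most $\kappa\|X\|_2$. We improve this bound for one factor in each term.

For $j=2$, the spectral theorem, the relation $SW=WT$ and (6) give
$$\|Q_2WX\|_2\le\frac{\|SWX\|_2}{\sqrt s}\le\frac{\kappa}{\sqrt s}\big(\sqrt b\,\|X\|_2+\varepsilon\big).$$

For $j=1$,
$$\|Q_1WX\|_2=\|Q_1\chi\, WP\|_2\le\kappa\|\chi Q_1\|_2 .$$

For $j=0$, let $P'=1_{[a,b]}(TT^*)$. Every $v\in\operatorname{dom}T$ satisfies $\sqrt a\,\|Pv\|\le\|TPv\|=\|P'Tv\|$. Taking adjoints, and then using $\|SQ_0\|\le\sqrt\eta$ and (3) for $P'$, we get
$$\begin{aligned}\|Q_0W^{-1}X\|_2=\|P\chi W^{-1}Q_0\|_2&\le\frac1{\sqrt a}\big\|P'\chi\,W^{-1}SQ_0+P'\sigma\,W^{-1}Q_0\big\|_2\\&\le\frac{\kappa}{\sqrt a}\big(c(b)\sqrt\eta\,\|\chi\|_{L^2}+\varepsilon\big).\end{aligned}$$

Insert these three bounds in (7) and divide by $\|X\|_2$, which we may assume is nonzero. Since $\sqrt s=2\kappa^2\sqrt b$,
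$$\|X\|_2\le\frac12\|X\|_2+\frac{\varepsilon}{2\sqrt b}+\kappa^2\|\chi Q_1\|_2+\frac{\kappa^2}{\sqrt a}\big(c(b)\sqrt\eta\,\|\chi\|_{L^2}+\varepsilon\big).$$
Therefore
$$\|\chi P\|_2\le2\kappa^2\|\chi Q_1\|_2+\frac{3\kappa^2c(b)}{\sqrt a}\big(\sqrt\eta\,\|\chi\|_{L^2}+\|d\chi\|_{L^2}\big).$$

By (2), the values of $\|\chi P\|_2^2$ for $T=d$ and $T=\delta$ add up to $\|\chi E_p([a,b])\|_2^2$. Likewise the two values of $\|\chi Q_1\|_2^2$ add up to $\|\chi\widetilde E_p([\eta,s])\|_2^2$. The triangle inequality in $\mathbb R^2$ now gives (4), because $3\sqrt2<5$. ∎

## 4. Proof of Theorem 1

Pulling back by $\Phi$, we have two metrics on $M$ as in Proposition 2. Their distances differ by a factor of at most $L$, and their volumes by a factor of at most $L^m$. The shell $K_n(r)\setminus K_n(-r)$ for $\tilde g$ lies in the shell $K_n(Lr)\setminus K_n(-Lr)$ for $g$. So $\mathcal K$ is regular for $\tilde g$.

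Let $\chi_n=\max\{0,1-\operatorname{dist}(\cdot,K_n)\}$ and $\Sigma_n=K_n(1)\setminus K_n$. Then
$$1_{K_n}\le\chi_n\le1_{K_n}+1_{\Sigma_n},\qquad |d\chi_n|\le1_{\Sigma_n}\ \text{a.e.},\qquad\operatorname{vol}\Sigma_n=o(v_n).$$
Thus $\|\chi_n\|_{L^2}^2=v_n+o(v_n)$ and $\|d\chi_n\|^2_{L^2}=o(v_n)$. By (3) for $\tilde g$,
$$\|\chi_n\widetilde E_p([\eta,s])\|_2^2\le L^mv_n\,\tilde\mu_n([\eta,s])+o(v_n).$$
Square (4), use $(y+z)^2\le2y^2+2z^2$, and divide by $v_n$:
$$\mu_n([a,b])\le\Lambda\,\tilde\mu_n([\eta,s])+2C^2\eta+o(1).$$

Approximating indicator functions by continuous functions in (1), from below and from above, gives
$$\mu((a,b))\le\operatorname{Lim}\mu_n([a,b]),\qquad\operatorname{Lim}\tilde\mu_n([\eta,s])\le\tilde\mu([\eta,s]).$$
Since $[\eta,s]\subset(0,\Lambda b)$, it follows that
$$\mu((a,b))\le\Lambda\,\widetilde N^0_p(\Lambda b)+2C^2\eta .$$
The constant $C$ does not depend on $\eta$. Letting $\eta\to0$ and then $a\to0$ gives $N^0_p(b)\le\Lambda\widetilde N_p^0(\Lambda b)$. Exchanging the metrics gives the other inequality of the theorem.

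By Fubini, $\vartheta_p^0(t)=\int_0^\infty e^{-r}N_p^0(r/t)\,dr$. Hence also
$$\Lambda^{-1}\tilde\vartheta^0_p(\Lambda t)\le\vartheta^0_p(t)\le\Lambda\,\tilde\vartheta_p^0(t/\Lambda).$$
The four numbers do not change when the function or its argument is multiplied by a positive constant. So they agree for the two metrics. ∎

## 5. Agreement with the definition of Guido and Isola

This section checks directly that the numbers of Section 1 are those of [GI1]. It is not used in the proof above.

For a bounded operator $A\ge0$ on $p$-forms, put $\nu_A(\Omega)=\operatorname{Tr}(1_\Omega A1_\Omega)$. Guido and Isola set $\varphi(A)=\operatorname{Lim}\nu_A(K_n)/v_n$ if $A$ is locally trace class and
$$\nu_A(K_n)=O(v_n),\qquad\nu_A\big(K_n(r)\setminus K_n(-r)\big)=o(v_n)\quad\text{for all }r>0 .$$
Otherwise they set $\varphi(A)=\infty$. On the norm closure $\mathcal A$ of the operators of finite propagation, they define
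$$\operatorname{Tr}_{\mathcal K}(A)=\sup\{\psi(A):\psi\in\mathcal A^*_+,\ \psi\le\varphi\}$$
whenever this supremum is finite. They extend $\operatorname{Tr}_{\mathcal K}$, preserving order, to $E_p([0,t))$ for almost every $t$. Their functions $N^0_p$ and $\vartheta^0_p$ are $\operatorname{Tr}_{\mathcal K}E_p([0,t))$ and $\operatorname{Tr}_{\mathcal K}e^{-t\Delta_p}$, minus their limits at $0$ and at $\infty$ respectively.

**Claim.** *If $f\ge0$ is continuous and rapidly decreasing, then $\operatorname{Tr}_{\mathcal K}f(\Delta_p)=\varphi(f(\Delta_p))=\int f\,d\mu$.*

**Proof.** The constant $c(b)$ in (3) grows polynomially. So $\nu_{f(\Delta_p)}\le C_f\operatorname{vol}$, and the tails of $\int f\,d\mu_n$ are small uniformly in $n$. This gives the second equality.

Let $\rho$ be a smooth probability density supported in $[-r,r]$, and put $h(\lambda)=\int\rho(y)\cos(y\sqrt\lambda)\,dy$. Then $h$ is rapidly decreasing, and $Z=h(\Delta_p)$ is a self-adjoint contraction. The wave equation has unit propagation speed [Ch], so $Z1_{K_n}=1_{K_n(r)}Z1_{K_n}$. For $A\ge0$, it follows that
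$$\operatorname{Tr}(1_{K_n}ZAZ1_{K_n})=\|A^{1/2}1_{K_n(r)}Z1_{K_n}\|_2^2\le\nu_A(K_n(r)).$$
Hence the bounded positive functional $\psi(A)=\operatorname{Lim}v_n^{-1}\operatorname{Tr}(1_{K_n}ZAZ1_{K_n})$ satisfies $\psi\le\varphi$. Consequently
$$\int h^2f\,d\mu\le\operatorname{Tr}_{\mathcal K}f(\Delta_p)\le\int f\,d\mu .$$
As $r\to0$, we have $h\to1$ pointwise with $|h|\le1$, and the claim follows. ∎

So the two definitions of $\vartheta^0_p$ agree. Since the extension preserves order, $\operatorname{Tr}_{\mathcal K}E_p([0,t))$ lies between $\mu([0,t))$ and $\mu([0,t])$. The two definitions of the monotone function $N_p^0$ therefore agree almost everywhere, and they give the same exponents.

## 6. The number $\alpha_0$ and the asymptotic dimension

Write $V(x,r)=\operatorname{vol}B(x,r)$, fix $o\in M$, and let $n_r(R)$ be the least number of $r$-balls that cover $B(o,R)$. The asymptotic dimension of [GI1] is
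$$d_\infty(M)=\lim_{r\to\infty}\limsup_{R\to\infty}\frac{\log n_r(R)}{\log R}=\limsup_{R\to\infty}\frac{\log V(o,R)}{\log R}.$$
The second equality holds under bounded geometry because
$$\frac{V(o,R)}{\sup_xV(x,r)}\le n_r(R)\le\frac{V(o,R+r)}{\inf_xV(x,r/2)} .$$

Let $H_t$ be the heat kernel on functions, and let $\asymp$ denote equality up to uniform positive constants. Grigor'yan's inequality is equivalent [Gr, CG] to the two conditions
$$V(x,2r)\asymp V(x,r),\qquad H_t(x,x)\asymp V(x,\sqrt t)^{-1}\qquad(x\in M,\ r,t>0). \tag{8}$$
This is the form in which the hypothesis is stated in [GI4].

**Theorem 3.** *Let $M$ have bounded geometry and satisfy (8), and let $\mathcal K$ be a regular exhaustion. Put*
$$U(r)=\operatorname{Lim}\frac1{v_n}\int_{K_n}\frac{dx}{V(x,r)} .$$

1. *We have $\displaystyle\alpha_0=\alpha_0'=\limsup_{r\to\infty}\frac{\log U(r)}{\log(1/r)}$.*
2. *If $V(x,r)\asymp V(o,r)$ uniformly in $x\in M$ and $r\ge1$, then $\alpha_0=d_\infty(M)$.*
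3. *There is a surface of bounded geometry satisfying (8), regularly exhausted by concentric balls, for which $d_\infty=3/2$ and $\alpha_0=2$. This holds for every choice of $\mathcal K$ and $\operatorname{Lim}$.*

**Proof.** (1) Take $p=0$ and put $\vartheta(t)=\int e^{-t\lambda}d\mu(\lambda)$. By the Claim and (8),
$$\vartheta(t)=\operatorname{Lim}\frac1{v_n}\int_{K_n}H_t(x,x)\,dx\asymp U(\sqrt t).$$
The ball $B(x,r)$ contains $\lfloor r\rfloor$ disjoint balls of radius $1/2$, centred along a ray from $x$. So $U(r)\to0$ as $r\to\infty$. Hence $\mu(\{0\})=0$ and $\vartheta=\vartheta_0^0$.

Volume doubling gives a constant $D$ with $\vartheta(t/2)\le D\vartheta(t)$. For every $R>0$,
$$N_0^0(1/t)\le e\,\vartheta(t),\qquad\vartheta(t)\le N^0_0(R/t)+e^{-R/2}\vartheta(t/2).$$
Choose $R$ with $De^{-R/2}\le1/2$. Then $\frac12\vartheta(Rt)\le N_0^0(1/t)\le e\,\vartheta(t)$. By doubling again, $N^0_0(1/t)\asymp\vartheta(t)\asymp U(\sqrt t)$, which proves (1).

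(2) Here $U(r)\asymp1/V(o,r)$ for $r\geq 1$, so (1) applies.

(3) Give $\mathbb R^2$ the metric $dr^2+f(r)^2d\theta^2$ with pole $o$. Take for $f$ a smooth concave function equal to $r$ near $0$ and to $\sqrt r$ for $r\ge2$. It is obtained by rounding the corner of $\min(r,\sqrt r)$.

The metric is complete, and its curvature $-f''/f$ is nonnegative. On complete manifolds of nonnegative Ricci curvature, the two conditions (8) hold by the Bishop–Gromov and Li–Yau [LY] theorems. We have $V(o,R)\sim\frac{4\pi}3R^{3/2}$. So $d_\infty=3/2$, and the closed balls of radius $n$ about $o$ form a regular exhaustion.

Near a point $(r_0,\theta_0)$ with $r_0\ge4$, use the coordinates $y=r-r_0$ and $z=\sqrt{r_0}\,(\theta-\theta_0)$ on the square $|y|,|z|<\sqrt{r_0}$. There the metric is
$$dy^2+(1+y/r_0)\,dz^2 .$$
As $r_0\to\infty$, it converges to the Euclidean metric with all derivatives. So the surface has bounded geometry, and for each fixed $R$ we have $V(x,R)\to\pi R^2$ as $x\to\infty$.

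Since $v_n\to\infty$, a fixed compact set does not contribute to the average defining $U$. Therefore $U(R)=1/(\pi R^2)$, and (1) gives $\alpha_0=2$. ∎

The proofs in [GI1] and [GI4] use $V(x,\sqrt t)\asymp V(o,\sqrt t)$ for all $x\in K_n$. They establish this only when $B(x,\sqrt t)$ meets $B(o,\sqrt t)$, whereas the average takes $n\to\infty$ with $t$ fixed. The analogous difference between local and average dimensions is known for inhomogeneous graphs [BC, §12].

## References

Theorem numbers in [GI1]–[GI4] refer to the arXiv versions.

- [BC] R. Burioni, D. Cassi, *Random walks on graphs: ideas, techniques and results*, J. Phys. A 38 (2005), R45–R78; arXiv:cond-mat/0507142.
- [BMW] J. Block, V. Mathai, S. Weinberger, *Homotopy invariance of Novikov–Shubin invariants and $L^2$ Betti numbers*, Proc. Amer. Math. Soc. 125 (1997), 3757–3762.
- [CFKS] H. Cycon, R. Froese, W. Kirsch, B. Simon, *Schrödinger Operators*, Springer, 1987.
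- [CG] T. Coulhon, A. Grigor'yan, *On-diagonal lower bounds for heat kernels and Markov chains*, Duke Math. J. 89 (1997), 133–199.
- [Ch] P. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973), 401–414.
- [D] J. Dodziuk, *Eigenvalues of the Laplacian on forms*, Proc. Amer. Math. Soc. 85 (1982), 437–443.
- [Ga] M. Gaffney, *Hilbert space methods in the theory of harmonic integrals*, Trans. Amer. Math. Soc. 78 (1955), 426–444.
- [GI1] D. Guido, T. Isola, *Novikov–Shubin invariants and asymptotic dimensions for open manifolds*, arXiv:math/9809040.
- [GI2] D. Guido, T. Isola, *Noncommutative Riemann integration and Novikov–Shubin invariants for open manifolds*, J. Funct. Anal. 176 (2000), 115–152; arXiv:math/9802015.
- [GI3] D. Guido, T. Isola, *A semicontinuous trace for almost local operators on an open manifold*, arXiv:math/0110294.
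- [GI4] D. Guido, T. Isola, *An asymptotic dimension for metric spaces, and the 0-th Novikov–Shubin invariant*, Pacific J. Math. 204 (2002), 43–59; arXiv:math/0110295.
- [Gr] A. Grigor'yan, *Heat kernel upper bounds on a complete non-compact manifold*, Rev. Mat. Iberoamericana 10 (1994), 395–452.
- [GS] M. Gromov, M. Shubin, *Von Neumann spectra near zero*, Geom. Funct. Anal. 1 (1991), 375–404.
- [LY] P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986), 153–201.
- [R1] J. Roe, *An index theorem on open manifolds. I*, J. Differential Geom. 27 (1988), 87–113.
- [R2] J. Roe, *On the quasi-isometry invariance of $L^2$ Betti numbers*, Duke Math. J. 59 (1989), 765–783.
- [Sh] M. Shubin, *Spectral theory of elliptic operators on non-compact manifolds*, Astérisque 207 (1992), 35–108.
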